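\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[margin=0.8in]{geometry}
\usepackage[shortlabels]{enumitem}
\allowdisplaybreaks

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{conjecture}{Conjecture}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\med}{\operatorname{med}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\title{On the maximum $k$th eigenvalue of graphs with a given number of edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

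\begin{document}

\maketitle

\begin{abstract}
Write $\lambda_k(G)$ for the $k$th largest adjacency eigenvalue of a graph $G$. In 1988, Rowlinson confirmed a conjecture of Brualdi and Hoffman by finding the graph with $m$ edges and maximum $\lambda_1$. We solve this problem for every $\lambda_k$ when $m\ge Ck^{11}$: the maximum is attained by $k$ disjoint copies of Rowlinson's graph with $\lfloor m/k\rfloor$ edges. For fixed $k$ and large $m$, the same exact reduction from $\lambda_k$ to $\lambda_1$ holds for outerplanar, planar, $K_r$-minor-free, $K_{s,t}$-minor-free and $r$-colorable graphs, and for $F$-free graphs whenever $F$ is connected, bipartite and not a star. These results come from one decomposition theorem. If the $k$ largest eigenvalues of $G$ are nearly equal and the next one is small, then $G$ splits into $k$ edge-disjoint subgraphs, each of spectral radius at least $\lambda_k(G)$. We also show that the reduction fails for triangle-free graphs, and that it fails for planar graphs if vertices are counted instead of edges.
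\end{abstract}

\section{Introduction}
All graphs in this paper are finite and simple. A graph $G$ with $n$ vertices and $e(G)$ edges has a symmetric \textit{adjacency matrix} $A(G)$, whose eigenvalues we list as $\lambda_1\ge \lambda_2\ge\cdots\ge\lambda_n$. The first of them is the \textit{spectral radius} of $G$.

One of the oldest problems in spectral extremal graph theory is to maximize the spectral radius for a given number of edges. For $q=\binom t2+s$ with $0\le s<t$, let $R_q$ be the graph with $q$ edges obtained from $K_t$ by adding a vertex of degree $s$ (no vertex is added if $s=0$). Brualdi and Hoffman~\cite{BH} conjectured that $R_q$ is the unique maximizer up to isolated vertices, and proved this for $s=0$. Stanley~\cite{Stanley} obtained the general bound $\lambda_1(\lambda_1+1)\le 2e(G)$, and Rowlinson~\cite{Rowlinson} proved the conjecture. The same problem has since been solved within many families of graphs, among them outerplanar and planar graphs~\cite{FKW} and graphs with various forbidden subgraphs (see~\cite{LLZ} and the survey~\cite{YZZ}).

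Much less is known about $\lambda_k$. The case $k=2$ is accessible because the positive and negative entries of a second eigenvector of a connected graph induce two disjoint subgraphs of spectral radius at least $\lambda_2$. General results for $\lambda_2$ were obtained along these lines by Wang and Guo~\cite{WG} and by Lin, Liu, Yin and You~\cite{LLYY}. Wang, Geng and Guo~\cite{WGG} gave a sharp bound on $\lambda_2$ in terms of the numbers of vertices and edges. For $k\ge3$ the argument breaks down, since a $k$th eigenvector may have only two nodal domains. Its conclusion can also be false. Hong~\cite{Hong} asked for the maximum of $\lambda_k$ over all graphs on $n$ vertices. Tang~\cite{Tang} proved that $\lambda_3\le n/3-1$, but for each $k\ge4$ there are graphs which beat $k$ equal cliques by a constant factor~\cite{Nik,Linz}. Hong's problem is now known to be tied to projection constants of Banach spaces, and even its asymptotic answer is known for only a few values of $k$~\cite{STW}.

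Brooks, Gu, Hyatt, Linz and Lu~\cite{BGHLL} studied connected outerplanar graphs on $n$ vertices. They found the maximum of $\lambda_k$ up to an error $O(n^{-1/2})$, and the maximum of $\lambda_2$ exactly for large $n$. They asked which member of a given family of $n$-vertex graphs maximizes $\lambda_k$, singling out planar graphs and $K_{s,t}$-minor-free graphs.

Here we show that this question has an exact answer, for every $k$ and for a wide range of families, when one prescribes the number of edges instead of the number of vertices. For a family $\cF$ of graphs, let
\[\Lambda_k(\cF,m)=\max\{\lambda_k(G)\colon G\in\cF,\ |V(G)|\ge k,\ e(G)\le m\}.\]
We call a graph attaining this maximum \textit{extremal}, and we ignore isolated vertices when describing extremal graphs. Let $\cG$ be the family of all graphs. Our first theorem extends Rowlinson's theorem to every eigenvalue.

\begin{theorem}\label{thm:all}
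There is an absolute constant $C$ such that, for all $k\ge2$ and $m\ge Ck^{11}$,
\[\Lambda_k(\cG,m)=\lambda_1\big(R_{\lfloor m/k\rfloor}\big).\]
If moreover $k$ divides $m$, then the only extremal graph is $kR_{m/k}$.
\end{theorem}

\begin{conjecture}\label{conj:all}
The formula for $\Lambda_k(\cG,m)$ in Theorem~\ref{thm:all} holds for all $m\ge k$.
\end{conjecture}

Lemma~\ref{lem:stanley} below confirms the conjecture whenever $m=k\binom t2$. Our second theorem treats restricted families.

\begin{theorem}\label{thm:families}
Let $\cF$ be either
\begin{enumerate}[(a)]
\item a family which is closed under subgraphs and disjoint unions, contains every star, and does not contain every bipartite graph; or
\item the family of $r$-colorable graphs, for some $r\ge2$.
\end{enumerate}
For each fixed $k\ge2$ and all sufficiently large $m$,
\begin{equation}\label{eq:main}
\Lambda_k(\cF,m)=\Lambda_1\big(\cF,\lfloor m/k\rfloor\big).
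\end{equation}
If moreover $m=kq$ and $\Lambda_1(\cF,q-1)<\Lambda_1(\cF,q)$, then the extremal graphs are exactly the disjoint unions of $k$ graphs attaining $\Lambda_1(\cF,q)$.
\end{theorem}

Part (a) covers outerplanar graphs, planar graphs, $K_r$-minor-free graphs for $r\ge3$, and $K_{s,t}$-minor-free graphs for $t\ge s\ge2$. It also covers $F$-free graphs for every connected bipartite graph $F$ other than a star, whether or not the maximum spectral radius is known. Inserting the maximizers of $\lambda_1$ found by Fan, Kang and Wu~\cite{FKW}, we obtain the following.

\begin{corollary}\label{cor:planar}
Fix $k\ge2$, let $m$ be sufficiently large, and put $q=\lfloor m/k\rfloor$. The maximum $\lambda_k$ of an outerplanar graph with $m$ edges is $\sqrt q$. The maximum $\lambda_k$ of a planar graph with $m$ edges is the spectral radius of $K_2\vee \frac{q-1}2K_1$ if $q$ is odd, and of $K_1\vee(K_{1,(q-2)/2}\cup K_1)$ if $q$ is even.
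\end{corollary}

\begin{remark}
In Theorem~\ref{thm:all} and Corollary~\ref{cor:planar}, requiring connectivity costs at most one edge per copy. Take $k$ copies of the maximizer of $\lambda_1$ with $q-1$ edges, where $q=\lfloor m/k\rfloor$, and join a new vertex to one vertex of each copy. By interlacing, the maximum over connected graphs lies between $\Lambda_1(\cF,q-1)$ and $\Lambda_1(\cF,q)$.
\end{remark}

Theorems~\ref{thm:all} and~\ref{thm:families} rest on the following substitute for the nodal domain argument. Its hypothesis is approximate, but its conclusion has no error term.

\begin{theorem}\label{thm:decomp}
There is an absolute constant $c>0$ with the following property. Let $k\ge2$ and $\delta=c/k$, and let $G$ be a graph with
\begin{equation}\label{eq:hyp}
\lambda_1(G)<(1+\delta^4)\lambda_k(G)\qquad\text{and}\qquad\lambda_{k+1}(G)<\delta^2\lambda_k(G).
\end{equation}
Then the edges of $G$ can be partitioned into subgraphs $H_1,\dots,H_k$ such that $\lambda_1(H_i)\ge\lambda_k(G)$ for every $i$. If $\lambda_1(G)>\lambda_k(G)$, the partition can be chosen so that at least one of these inequalities is strict.
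\end{theorem}

Finally, we show that the reduction \eqref{eq:main} depends both on counting edges and on the choice of family.

\begin{theorem}\label{thm:fail}
\begin{enumerate}[(a)]
\item Let $k\ge11$ and $d=\lfloor (k-3)/4\rfloor$. For all sufficiently large $q$, there is a connected planar graph $G$ on $kq-d+1<kq$ vertices with $\lambda_k(G)\ge\lambda_1(K_2\vee P_{q-2})$.
\item There is a $k$ such that, for the family of triangle-free graphs, \eqref{eq:main} fails for all sufficiently large $m$.
\end{enumerate}
\end{theorem}

Tait and Tobin~\cite{TT} proved that $K_2\vee P_{q-2}$ has the largest spectral radius among planar graphs on $q$ vertices when $q$ is large. So if the graph in part (a) has $n$ vertices, its $k$th eigenvalue exceeds the spectral radius of every planar graph on $\lfloor n/k\rfloor$ vertices.

Section 2 collects notation and some bounds on sums of squares of eigenvalues. Section 3 contains the proof of Theorem~\ref{thm:decomp}. We deduce Theorems~\ref{thm:all} and~\ref{thm:families} in Section 4, and give the constructions for Theorem~\ref{thm:fail} in Section 5. Section 6 lists some open problems.

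\section{Notation and lemmas}

Vectors are indexed by the vertices of $G$ unless stated otherwise, and $\be_v$ is a standard basis vector. We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix, and $\|\cdot\|_F$ for the Frobenius norm. The restriction of $\bx$ to a set $S$ is $\bx|_S$. Inequalities and minima of vectors are taken entrywise, while $X\preceq Y$ means that $Y-X$ is positive semidefinite. For a real number $a$, let $a^+=\max\{a,0\}$. The graph $kH$ consists of $k$ disjoint copies of $H$, the symbol $\vee$ denotes the join, and $P_n$ is the path on $n$ vertices.

Let $s^+(G)$ and $s^-(G)$ be the sums of the squares of the positive and of the negative eigenvalues of $G$. Then $s^+(G)+s^-(G)=2e(G)$. Ando and Lin~\cite{AL} proved that $s^+(G)\le (r-1)s^-(G)$ for every $r$-colorable graph $G$. Equivalently,
\begin{equation}\label{eq:AL}
s^+(G)\le \Big(1-\frac1r\Big)2e(G).
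\end{equation}

We will verify \eqref{eq:hyp} by means of the following observation.

\begin{lemma}\label{lem:squares}
If $\lambda_k>0$ and
\begin{equation}\label{eq:squares}
\sum_{i=1}^{k+1}(\lambda_i^+)^2<(k+\delta^4)\lambda_k^2,
\end{equation}
then \eqref{eq:hyp} holds.
\end{lemma}

\begin{proof}
Subtracting $k\lambda_k^2$ from both sides shows that $\lambda_1^2-\lambda_k^2$ and $(\lambda_{k+1}^+)^2$ are both less than $\delta^4\lambda_k^2$.
\end{proof}

\begin{lemma}\label{lem:sparse}
Fix $k$ and $t\ge2$. Every $K_{t,t}$-free graph $G$ with more than $k$ vertices and at most $m$ edges satisfies
\[\sum_{i=1}^{k+1}(\lambda_i^+)^2\le(1+o(1))m\qquad\text{as } m\to\infty.\]
\end{lemma}

\begin{proof}
Let $D=m^{1/2-1/(4t)}$, and let $L$ be the set of vertices of degree greater than $D$. Then $|L|\le 2m/D$. By the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST},
\[e(G[L])=O\big(|L|^{2-1/t}\big)=O\big(m^{1-1/(4t^2)}\big),\]
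so $G[L]$ has spectral radius $o(\sqrt m)$. The spectral radius of $G-L$ is at most $D=o(\sqrt m)$. Let $G'$ be the spanning bipartite subgraph formed by the edges with exactly one end in $L$. Weyl's inequality gives $\lambda_i(G)\le\lambda_i(G')+o(\sqrt m)$ for each $i$. The lemma follows, since $s^+(G')=e(G')\le m$.
\end{proof}

The last lemma of this section is not needed for the main proofs. It extends Stanley's bound to all positive eigenvalues, and is a quick consequence of a theorem of Zhang~\cite{Zhang}.

\begin{lemma}\label{lem:stanley}
Every graph $G$ satisfies $\sum_{\lambda_i>0}\lambda_i(\lambda_i+1)\le 2e(G)$. Consequently, $\Lambda_k\big(\cG,k\binom t2\big)=t-1$ for all $k\ge1$ and $t\ge2$.
\end{lemma}

\begin{proof}
Let $n^-$ be the number of negative eigenvalues. Zhang proved that $n^-\le s^-(G)$. The eigenvalues sum to zero, so the Cauchy--Schwarz inequality gives
\[\sum_{\lambda_i>0}\lambda_i=\sum_{\lambda_i<0}|\lambda_i|\le\sqrt{n^-s^-(G)}\le s^-(G).\]
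Adding $s^+(G)$ proves the inequality. If $e(G)\le k\binom t2$ and $\lambda_k>0$, it yields $\lambda_k(\lambda_k+1)\le t(t-1)$, with equality for $kK_t$.
\end{proof}

\section{Proof of Theorem \ref{thm:decomp}}

In this section all constants implied by $O(\cdot)$ are absolute. In particular they do not depend on $k$ or $c$, and we take $c$ small compared with them.

Let $G$ satisfy \eqref{eq:hyp}, which forces $\lambda_k>0$, and put $A=A(G)$. Let $W$ be the span of the eigenvectors for $\lambda_1,\dots,\lambda_k$, and let $P$ be the orthogonal projection onto $W$. Choose $0<\theta<\lambda_k$ so close to $\lambda_k$ that $\lambda_1\le(1+\delta^4)\theta$ and $\lambda_{k+1}\le\delta^2\theta$. Define
\[B=A/\theta,\qquad Q(\bx,\by)=\bx^T(B-I)\by,\qquad Q(\bx)=Q(\bx,\bx).\]
The eigenvalues of $B$ lie in $(1,1+\delta^4]$ on $W$, and in $[-1-\delta^4,\delta^2]$ on $W^\perp$. Hence
\begin{equation}\label{eq:B}
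B\preceq(1+\delta^4)P+\delta^2(I-P)\preceq P+\delta^2I.
\end{equation}
Moreover, $Q$ is positive definite on $W$, and
\begin{equation}\label{eq:res}
\|(B-I)\bx\|^2\le\delta^4Q(\bx)\qquad\text{for }\bx\in W.
\end{equation}
Since $B$ has nonnegative entries, we also have
\begin{equation}\label{eq:pos}
Q(\bx,\by)=\bx^TB\by\ge0\qquad\text{if }\bx,\by\ge0\text{ have disjoint supports.}
\end{equation}

We will find nonnegative vectors $\bz_1,\dots,\bz_k$ with $Q(\bz_i)\approx1$, and give each edge $uv$ to an index $i$ maximizing $\bz_i(u)\bz_i(v)$. The vectors are normalized by $Q$ rather than by length. Thus every error is measured against the margin by which a Rayleigh quotient exceeds $\theta$, however small that margin is.

The first step is to approximate $W$ by the span of disjointly supported vectors. Statements of this kind, and the use of the embedding $v\mapsto P\be_v$ to prove them, are familiar from the work of Lee, Oveis Gharan and Trevisan~\cite{LOT} on higher-order Cheeger inequalities. We give a direct proof of the version we need.

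\begin{lemma}\label{lem:clusters}
There are nonnegative unit vectors $\phi_1,\dots,\phi_k$ with pairwise disjoint supports such that the projection $\Pi=\sum_i\phi_i\phi_i^T$ satisfies $\|P-\Pi\|\le5\delta$.
\end{lemma}

\begin{proof}
Give each vertex $v$ the weight $\mu_v=P_{vv}=\|P\be_v\|^2$. Let $\gamma_{uv}$ be the cosine of the angle between $P\be_u$ and $P\be_v$, or $0$ if one of these vectors is zero. Then $P_{uv}=\sqrt{\mu_u\mu_v}\,\gamma_{uv}$. From $\tr P=k$ and $P^2=P$ we get
\begin{equation}\label{eq:iso}
\sum_v\mu_v=k,\qquad\text{and}\qquad\sum_u\mu_u\gamma_{uv}^2=1\quad\text{whenever }\mu_v>0.
\end{equation}

Let $T_{uv}=\sqrt{\mu_u\mu_v}\,\gamma_{uv}^2$ and $\by=(\sqrt{\mu_v})_v$, so that $\tr T=\|\by\|^2=k$. Since $\gamma^2\ge2\gamma-1$, we have $T\ge 2P-\by\by^T$ entrywise. As $B$ is nonnegative,
\[\tr(BT)\ge2\tr(BP)-\by^TB\by\ge 2k-(1+\delta^4)k=(1-\delta^4)k.\]
The matrix $T$ is the entrywise product of two Gram matrices, so it is positive semidefinite. Thus \eqref{eq:B} gives
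\[\tr(BT)\le(1+\delta^4)k-\tfrac12\big(k-\tr(PT)\big).\]
Put $D(v)=\sum_u\mu_u\gamma_{uv}^2(1-\gamma_{uv})$, a sum of nonnegative terms. The last two inequalities and \eqref{eq:iso} show that
\[\sum_v\mu_vD(v)=k-\tr(PT)\le4k\delta^4.\]

Let $\eta=16k\delta^4$, and note that $k\eta=16c^2\delta^2\le\delta^2$. Call $v$ \emph{typical} if $\mu_v>0$ and $D(v)\le\eta$. The vertices which are not typical have total weight at most $1/4$. For $1/2<\gamma\le1$ we have $1\le\gamma^2+8\gamma^2(1-\gamma)$. So if $v$ is typical, the set $\{u\colon\gamma_{uv}>1/2\}$ has weight at most $1+8\eta$. Since $(k-1)(1+8\eta)+1/4<k$, we can greedily choose typical vertices $v_1,\dots,v_k$ with $\gamma_{v_iv_j}\le1/2$ for $i\ne j$.

The sets $V_i=\{u\colon\gamma_{uv_i}>9/10\}$ are pairwise disjoint, because $2\arccos(9/10)<\pi/3$. The unit vector $\bw_i=P\be_{v_i}/\sqrt{\mu_{v_i}}\in W$ has entries $\sqrt{\mu_u}\,\gamma_{uv_i}$. It is positive on $V_i$, and its squared norm outside $V_i$ is at most $10D(v_i)\le10\eta$. Let $\phi_i$ be the nonnegative unit vector which is proportional to $\bw_i$ on $V_i$ and vanishes elsewhere. Then $\|P\phi_i\|^2\ge\langle\bw_i,\phi_i\rangle^2\ge1-10\eta$, and so
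\[\|P-\Pi\|_F^2=2k-2\sum_{i=1}^k\|P\phi_i\|^2\le20k\eta\le20\delta^2.\qedhere\]
\end{proof}

Let $V_j$ be the support of $\phi_j$, and define a probability measure on $V(G)$ by $\nu_j(S)=\sum_{v\in S}\phi_j(v)^2$. We next choose a basis of $W$ whose $i$th vector has median zero on each $V_j$ with $j\ne i$. This property is unaffected by positive rescaling.

\begin{lemma}\label{lem:basis}
There is a basis $\bx_1,\dots,\bx_k$ of $W$ such that
\[\nu_j(\{\bx_i\ge0\})\ge\tfrac12\quad\text{for all }i,j,\qquad\text{and}\qquad\nu_j(\{\bx_i\le0\})\ge\tfrac12\quad\text{for all }i\ne j.\]
\end{lemma}

\begin{proof}
For a vector $\bx$, let $\med_j(\bx)$ be the least real number $t$ with $\nu_j(\{\bx\le t\phi_j\})\ge1/2$. For this $t$ we also have $\nu_j(\{\bx\ge t\phi_j\})\ge1/2$. The function $\med_j$ is continuous: if each ratio $\bx(v)/\phi_j(v)$ with $v\in V_j$ changes by at most $\varepsilon$, then so does $\med_j(\bx)$. For any real $a$, the inequality $|\bx(v)/\phi_j(v)-a|\ge|\med_j(\bx)-a|$ holds on a subset of $V_j$ of $\nu_j$-measure at least $1/2$. Therefore
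\begin{equation}\label{eq:med}
|\med_j(\bx)-a|^2\le2\,\big\|(\bx-a\phi_j)|_{V_j}\big\|^2.
\end{equation}

For $\ba\in\mathbb R^k$, put $\Phi\ba=\sum_ja_j\phi_j$ and $\Psi(\ba)=\big(\med_j(P\Phi\ba)\big)_{j=1}^k$. By \eqref{eq:med} and Lemma~\ref{lem:clusters},
\[\|\Psi(\ba)-\ba\|\le\sqrt2\,\|(P-\Pi)\Phi\ba\|\le8\delta\|\ba\|.\]
Let $\be_i$ be the $i$th standard basis vector of $\mathbb R^k$. The continuous map $\ba\mapsto\ba-\Psi(\ba)+\be_i$ sends the ball $\|\ba\|\le2$ into itself. By Brouwer's fixed point theorem, this ball contains a vector $\ba_i$ with $\Psi(\ba_i)=\be_i$, and then $\|\ba_i-\be_i\|\le16\delta$.

Set $\bx_i=P\Phi\ba_i$. Then $\med_i(\bx_i)=1$ and $\med_j(\bx_i)=0$ for $j\ne i$, which gives the required inequalities. The vectors $\ba_i$ are linearly independent since $16\delta\sqrt k<1$. The map $P\Phi$ is injective since $\|P\Phi\ba\|\ge(1-5\delta)\|\ba\|$. So the $\bx_i$ form a basis of $W$.
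\end{proof}

The conclusions of Lemmas~\ref{lem:clusters} and~\ref{lem:basis} do not involve $\theta$, so we may use the same basis for every choice of $\theta$. Given $\theta$, multiply each $\bx_i$ by a positive scalar so that
\[Q(\bx_i)=1.\]
By the Cauchy--Schwarz inequality for $Q$ on $W$, we have $Q(\bx_i,\bx_j)\le1$. Let $\bz_i=\max\{\bx_i,0\}$ be the positive part of $\bx_i$.

\begin{lemma}\label{lem:positive}
For all $i$ and $j$,
\[\|(B-I)\bz_i\|=O(\delta^2),\qquad Q(\bz_i)\ge1-O(\delta^4),\qquad Q(\bz_i,\bz_j)\le1+O(\delta^4).\]
\end{lemma}

\begin{proof}
Let $\by_i=\bz_i-\bx_i\ge0$. By Lemma~\ref{lem:basis}, the support of $\by_i$ has $\nu_j$-measure at most $1/2$ for every $j$. Hence $\langle\by_i,\phi_j\rangle^2\le\frac12\|\by_i|_{V_j}\|^2$, and summing over $j$ gives $\by_i^T\Pi\by_i\le\frac12\|\by_i\|^2$. By \eqref{eq:B} and Lemma~\ref{lem:clusters},
\[Q(\by_i)\le\big(\tfrac12+5\delta+\delta^2-1\big)\|\by_i\|^2\le-\tfrac14\|\by_i\|^2.\]
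On the other hand, \eqref{eq:res} gives $\|(B-I)\bx_i\|\le\delta^2$, so by \eqref{eq:pos},
\[Q(\by_i)=Q(\bz_i,\by_i)-Q(\bx_i,\by_i)\ge-\delta^2\|\by_i\|.\]
Thus $\|\by_i\|\le4\delta^2$. Since $\|B-I\|\le3$, we obtain $\|(B-I)\bz_i\|\le13\delta^2$. The other two claims follow from
\[Q(\bz_i,\bz_j)-Q(\bx_i,\bx_j)=Q(\bx_i,\by_j)+Q(\by_i,\bz_j)=O(\delta^4).\qedhere\]
\end{proof}

The next lemma bounds the overlap of $\bz_i$ and $\bz_j$, even though their lengths may be arbitrarily large and arbitrarily different.

\begin{lemma}\label{lem:overlap}
Let $i\ne j$, and put $\bg=\min\{\bz_i,\bz_j\}$, $\bp=\bz_i-\bg$ and $\bp'=\bz_j-\bg$. Then
\[\bg^TB\bg=O(\delta^2)\qquad\text{and}\qquad\bp^TB\bp'\le2.\]
\end{lemma}

\begin{proof}
Let $M=(I+B)/2$ and $\ell=\lceil1/\delta\rceil$. The matrix $M^\ell$ has nonnegative entries. Its eigenvalues on $W$ are $1+O(\delta^3)$, and those on $W^\perp$ have absolute value at most $(3/4)^\ell=O(\delta)$. So $\|M^\ell-P\|=O(\delta)$, and hence $\|M^\ell-\Pi\|=O(\delta)$. By Lemma~\ref{lem:positive},
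\[\|M^\ell\bz_i-\bz_i\|\le\frac12\sum_{s=0}^{\ell-1}\|M\|^s\,\|(B-I)\bz_i\|=O(\delta).\]

Let $S=\{v\colon\bz_i(v)=0\}$. From $0\le\bg\le\bz_i$ we get $0\le M^\ell\bg\le M^\ell\bz_i$, and therefore
\[\|(M^\ell\bg)|_S\|\le\|(M^\ell\bz_i-\bz_i)|_S\|=O(\delta).\]
It follows that $\|(\Pi\bg)|_S\|=O(\delta)(1+\|\bg\|)$. By Lemma~\ref{lem:basis}, $\nu_h(S)\ge1/2$ for all $h\ne i$. Thus
\[\frac12\sum_{h\ne i}\langle\bg,\phi_h\rangle^2\le\sum_h\langle\bg,\phi_h\rangle^2\,\nu_h(S)=\|(\Pi\bg)|_S\|^2=O(\delta^2)(1+\|\bg\|^2).\]
Exchanging $i$ and $j$ gives the same bound for the missing term $h=i$. So $\|\Pi\bg\|^2=O(\delta^2)(1+\|\bg\|^2)$. Since $\|P\bg\|\le\|\Pi\bg\|+5\delta\|\bg\|$, inequality \eqref{eq:B} yields
\begin{equation}\label{eq:g}
\bg^TB\bg\le\|P\bg\|^2+\delta^2\|\bg\|^2=O(\delta^2)(1+\|\bg\|^2).
\end{equation}

The vectors $\bp$ and $\bp'$ are nonnegative and have disjoint supports. By \eqref{eq:pos},
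\[\bp^TB\bp'=Q(\bp,\bp')=Q(\bz_i,\bz_j)-Q(\bz_i+\bz_j,\bg)+\bg^TB\bg-\|\bg\|^2.\]
Lemma~\ref{lem:positive} and \eqref{eq:g} now give
\[\bp^TB\bp'+\|\bg\|^2\le1+O(\delta^2)(1+\|\bg\|^2).\]
Both terms on the left are nonnegative, so both are at most $2$ when $c$ is small. Substituting $\|\bg\|^2\le2$ into \eqref{eq:g} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
Assign each edge $uv$ to an index $i$ for which $\bz_i(u)\bz_i(v)$ is largest, breaking ties arbitrarily. Let $H_i$ be the spanning subgraph formed by the edges assigned to $i$. Fix $i\ne j$, and define $\bg,\bp,\bp'$ as in Lemma~\ref{lem:overlap}.

\medskip
\noindent{\bf Claim:} Every edge $uv$ of $H_j$ satisfies
\[\bz_i(u)\bz_i(v)\le\delta^{-1}\bg(u)\bg(v)+4\delta\big(\bp(u)\bp'(v)+\bp'(u)\bp(v)\big).\]

We may assume that $0<\bz_i(u)\bz_i(v)\le\bz_j(u)\bz_j(v)$. Then $\bz_i\le\bz_j$ at one end of the edge, say $v$, and so $\bg(v)=\bz_i(v)$. If $\bz_j(u)\ge\delta\bz_i(u)$, then $\bg(u)\ge\delta\bz_i(u)$ and the first term on the right suffices. Otherwise $\bz_j(u)<\delta\bz_i(u)$, which forces $\bz_j(v)>\bz_i(v)/\delta$. In this case $\bp(u)\ge\bz_i(u)/2$ and $\bp'(v)\ge\bz_i(v)/(2\delta)$, so the second term suffices. This proves the claim.

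\medskip
Summing the claim over the edges of $H_j$ and applying Lemma~\ref{lem:overlap}, we get
\[\theta^{-1}\bz_i^TA(H_j)\bz_i\le\delta^{-1}\bg^TB\bg+8\delta\,\bp^TB\bp'=O(\delta).\]
Recall that $k\delta=c$. By Lemma~\ref{lem:positive}, if $c$ is small enough,
\[\theta^{-1}\bz_i^TA(H_i)\bz_i-\|\bz_i\|^2=Q(\bz_i)-\sum_{j\ne i}\theta^{-1}\bz_i^TA(H_j)\bz_i\ge1-O(c)\ge\frac12.\]
Let $\rho_i=\bx_i^TA\bx_i/\|\bx_i\|^2$, which does not depend on $\theta$. The normalization $Q(\bx_i)=1$ says that $\rho_i-\theta=\theta/\|\bx_i\|^2$. Since $0<\|\bz_i\|\le\|\bx_i\|$,
\[\lambda_1(H_i)\ge\theta+\frac{\theta}{2\|\bz_i\|^2}\ge\frac{\theta+\rho_i}2.\]

Now let $\theta$ increase to $\lambda_k$. There are only finitely many partitions of $E(G)$, so one of them occurs for values of $\theta$ arbitrarily close to $\lambda_k$. For this partition,
\[\lambda_1(H_i)\ge\frac{\lambda_k+\rho_i}2\qquad\text{for all }i.\]
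As $\bx_i\in W$, we have $\rho_i\ge\lambda_k$, with equality only if $A\bx_i=\lambda_k\bx_i$. The $\bx_i$ span $W$, so if $\lambda_1>\lambda_k$ then some $\rho_i$ exceeds $\lambda_k$.
\end{proof}

\section{Graphs with maximum \texorpdfstring{$\lambda_k$}{kth eigenvalue}: the exact results}

From now on, $\delta=c/k$ is as in Theorem~\ref{thm:decomp}. The following lemma reduces the exact problem to the approximate inequality \eqref{eq:squares}.

\begin{lemma}\label{lem:reduction}
Let $\cF$ contain $K_2$ and be closed under subgraphs and disjoint unions. Let $m\ge k\ge2$ and $q=\lfloor m/k\rfloor$. Suppose that every $G\in\cF$ with $e(G)\le m$ and $\lambda_k(G)\ge\Lambda_1(\cF,q)$ satisfies \eqref{eq:squares}. Then $\Lambda_k(\cF,m)=\Lambda_1(\cF,q)$. If moreover $m=kq$ and $\Lambda_1(\cF,q-1)<\Lambda_1(\cF,q)$, then the extremal graphs are exactly the disjoint unions of $k$ graphs attaining $\Lambda_1(\cF,q)$.
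\end{lemma}

\begin{proof}
Such a disjoint union shows that $\Lambda_k(\cF,m)\ge\Lambda_1(\cF,q)>0$. Let $G$ be extremal. By assumption and Lemma~\ref{lem:squares}, Theorem~\ref{thm:decomp} applies to $G$. The resulting subgraphs $H_1,\dots,H_k$ belong to $\cF$, and some $H_i$ has at most $q$ edges. Hence $\lambda_k(G)\le\lambda_1(H_i)\le\Lambda_1(\cF,q)$.

Under the additional assumptions, every $H_i$ has at least $q$ edges, and so exactly $q$. Then $\lambda_1(H_i)=\lambda_k(G)$ for all $i$, and the last statement of Theorem~\ref{thm:decomp} gives $\lambda_1(G)=\lambda_k(G)$. By the Perron--Frobenius theorem, $G$ has $k$ components of spectral radius $\Lambda_1(\cF,q)$. Each has at least $q$ edges, so each has exactly $q$, and $G$ has no other edges.
\end{proof}

\subsection{All graphs}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $q=\lfloor m/k\rfloor$, and define $t$ by $\binom t2\le q<\binom{t+1}2$. Then $m<k(q+1)\le k\binom{t+1}2\le kt^2$. Taking $C=144/c^8$, we get $t>12k/\delta^4$.

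Suppose that $e(G)\le m$ and $\lambda_k(G)\ge\Lambda_1(\cG,q)$. Then $\lambda_k(G)\ge t-1\ge t/2$, and
\[\sum_i\lambda_i^2\le2m<kt(t+1)<k(t-1)^2+3kt\le k\lambda_k^2+\delta^4\,\frac{t^2}4\le(k+\delta^4)\lambda_k^2.\]
So Lemma~\ref{lem:reduction} applies. Adding a pendant edge to a component of largest spectral radius shows that $\Lambda_1(\cG,q-1)<\Lambda_1(\cG,q)$. Finally, $R_q$ is the unique graph attaining $\Lambda_1(\cG,q)$, by the theorems of Brualdi and Hoffman~\cite{BH} and Rowlinson~\cite{Rowlinson}.
\end{proof}

\subsection{Restricted families}

\begin{proof}[Proof of Theorem~\ref{thm:families}]
Let $q=\lfloor m/k\rfloor$, and let $G\in\cF$ satisfy $e(G)\le m$ and $\lambda_k(G)\ge\Lambda_1(\cF,q)$. Since $k$ and $\delta$ are fixed, by Lemma~\ref{lem:reduction} it is enough to show that, as $m\to\infty$,
\begin{equation}\label{eq:goal}
\sum_{i=1}^{k+1}(\lambda_i^+)^2\le(1+o(1))k\lambda_k^2.
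\end{equation}

In case (a), the star $K_{1,q}$ gives $k\lambda_k^2\ge kq>m-k$. The family is closed under subgraphs and omits some bipartite graph, so there is a $t$ such that all its members are $K_{t,t}$-free. Now \eqref{eq:goal} follows from Lemma~\ref{lem:sparse}.

In case (b), the complete $r$-partite graph with parts of size $a$ has $\binom r2a^2$ edges and spectral radius $(r-1)a$. Taking the largest $a$ with $\binom r2a^2\le q$ gives $k\lambda_k^2\ge(1-o(1))(1-1/r)2m$. Now \eqref{eq:goal} follows from \eqref{eq:AL}.
\end{proof}

\section{Planar graphs of given order and triangle-free graphs}

We first record some estimates for $K_2\vee P_{q-2}$. We call the two vertices of $K_2$ its \emph{hubs}.

\begin{lemma}\label{lem:join}
Let $\sigma_q=\lambda_1(K_2\vee P_{q-2})$, and let $\bx$ be the Perron vector with entry $1$ at both hubs. As $q\to\infty$, every entry of $\bx$ on the path equals $(2+o(1))/\sigma_q$, and $\|\bx\|^2=4+o(1)$. For fixed $d$, we have $\sigma_q-\sigma_{q-d}=(d+o(1))/\sigma_q$.
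\end{lemma}

\begin{proof}
Clearly $\sigma_q\to\infty$. The eigenvalue equations show that the entries on the path lie between $2/\sigma_q$ and $2/(\sigma_q-2)$, and that their sum is $\sigma_q-1$. Summing the eigenvalue equations over the path, we get
\[(\sigma_q-1)(\sigma_q-2)=2(q-2)-2\bx(p)=2(q-2)+o(1),\]
where $p$ is an end of the path. Hence $\sigma_q^2=(2+o(1))q$, which gives $\|\bx\|^2=4+o(1)$. Subtracting the same identity for $q-d$ gives $(\sigma_q-\sigma_{q-d})(\sigma_q+\sigma_{q-d}-3)=2d+o(1)$, and the last claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
(a) Take disjoint copies $J_1,\dots,J_{k-1}$ of $K_2\vee P_{q-2}$. Let $a_i,b_i$ be the hubs of $J_i$, and let $p_i$ be an end of its path. Add a copy $J_0$ of $K_2\vee P_{q-d-2}$ with a hub $a_0$, and one further vertex $w$. Form $G$ by adding the edges $a_0p_i$, $wa_i$ and $wb_i$ for $1\le i\le k-1$. This graph is connected and has $kq-d+1$ vertices. To see that it is planar, draw each $J_i$ with outer face $a_ib_ip_i$, place these drawings in parallel between $w$ and $a_0$, and attach $J_0$ at the cut vertex $a_0$.

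Put $\sigma=\sigma_q$ and $N=A(G)-\sigma I$. It suffices to find a $k$-dimensional subspace on which $N$ is positive semidefinite. For $0\le i\le k-1$, let $\bx_i$ be the Perron vector of $J_i$, normalized as in Lemma~\ref{lem:join} and extended by zero. Let $\tau=\bx_1(p_1)/2=(1+o(1))/\sigma$. Then
\[N\bx_i=2\tau\be_{a_0}+2\be_w\qquad\text{for }1\le i\le k-1.\]
Consider the vector
\[\by=\bx_0-\tau\be_w+\frac1\sigma\sum_{i=1}^{k-1}\be_{p_i}.\]
For $i,j\ge1$ we have $\bx_j^TN\bx_i=0$ and $\by^TN\bx_i=0$. By Lemma~\ref{lem:join},
\[\by^TN\by=-(\sigma-\sigma_{q-d})\|\bx_0\|^2-\sigma\tau^2+\frac{k-1}\sigma=\frac{k-2-4d+o(1)}\sigma.\]
This is positive for large $q$, since $4d\le k-3$. So the span of $\bx_1,\dots,\bx_{k-1},\by$ is the required subspace.

\medskip
(b) We use a graph whose negative eigenvalues account for most of the sum $\sum_i\lambda_i^2$, an example taken from Elphick and Linz~\cite{EL}. For a prime power $s$, the collinearity graph $\Gamma$ of a generalized quadrangle of order $(s,s^2)$ has $(s+1)(s^3+1)$ vertices and is regular of degree $s(s^2+1)$. It has the eigenvalue $-(s^2+1)$ with multiplicity $f=s(s^2-s+1)$. In particular, $2e(\Gamma)=f(s+1)^2(s^2+1)$.

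The Petersen graph is triangle-free, has $15$ edges, and has the eigenvalue $-2$ with multiplicity $4$. Its tensor product $G$ with $\Gamma$ is therefore triangle-free and has $30e(\Gamma)$ edges. For $k=4f$ it satisfies $\lambda_k(G)\ge2(s^2+1)$. Taking $s=31$, we obtain
\[\frac{k\lambda_k(G)^2}{e(G)}\ge\frac{16(s^2+1)}{15(s+1)^2}=\frac{481}{480}.\]
Blowing up each vertex into an independent set of size $b$ keeps the graph triangle-free, multiplies $\lambda_k$ by $b$, and multiplies the number of edges by $b^2$. So the family $\cF$ of triangle-free graphs satisfies $\Lambda_k(\cF,m)^2\ge(\frac{481}{480}-o(1))m/k$. On the other hand, $\Lambda_1(\cF,q)^2\le q$ for every $q$ by Nosal's theorem~\cite{Nosal}.
\end{proof}

The graph in part (b) has no $k$ edge-disjoint subgraphs of spectral radius at least $\lambda_k$, since each would need at least $\lambda_k^2$ edges. Hence the hypothesis \eqref{eq:hyp} cannot be dropped from Theorem~\ref{thm:decomp}.

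\section{Future directions}

Our results give the exact maximum of $\lambda_k$ when the number of edges is large compared with $k$. We have not tried to optimize the exponent $11$ in Theorem~\ref{thm:all}. A natural step towards Conjecture~\ref{conj:all} would be to prove it for $m\ge Ck$. This needs a further idea, because in that range the identity $\sum_i\lambda_i^2=2e(G)$ no longer forces \eqref{eq:hyp}.

For $F$-free graphs, \eqref{eq:main} holds when $F$ is connected, bipartite and not a star, and it can fail when $F$ is a triangle. It would be interesting to know whether it fails for some $k$ whenever $F$ is not bipartite, and to find the least $k$ for which it fails for triangle-free graphs.

We have not settled the question of Brooks, Gu, Hyatt, Linz and Lu~\cite{BGHLL} in its original form, with the number of vertices prescribed. Theorem~\ref{thm:fail}(a) shows that a planar graph can reach $\lambda_k\ge\lambda_1(K_2\vee P_{q-2})$ with about $k/4$ fewer vertices than $k$ disjoint copies use. What is the largest possible saving when $q$ is large?

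\end{document}
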